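\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{a4wide}
\setenumerate[0]{label=(\alph*)}

\newcommand\NN{\mathbb{N}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\cX{\mathcal{X}}
\newcommand\cW{\mathcal{W}}
\newcommand\cE{\mathcal{E}}
\newcommand\by{\mathbf{y}}
\newcommand\Tr{\mathrm{Tr}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem*{Nota}{Notation}
\numberwithin{equation}{section}

\title{Segre's constant of asymmetric approximation at rational ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

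\begin{document}
\maketitle

\begin{abstract}
Let $c(\tau)$ be the best constant in Segre's asymmetric form of Hurwitz's theorem, where $\tau$ is the ratio of the errors allowed on the two sides. For uncountably many $\tau$, no quadratic irrational is extremal. We prove that none of these exceptional ratios is rational. For every rational $\tau$, the extremal numbers belong to a single class of quadratic irrationals, the minimum is isolated, and $c(\tau)$ is the square root of a rational number which is computed by a finite procedure. We also show that the exceptional ratios form a set of Hausdorff dimension zero on which $c$ takes only transcendental values.
\end{abstract}

{\footnotesize\textbf{MSC~2020}: 11J06 (Primary), 11H50, 11J70, 11J81, 68R15.}

{\footnotesize\textbf{Keywords}: asymmetric approximation, Segre's theorem, Christoffel word, palindrome, isolated minimum.}

\section{Introduction}

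Given an irrational number $\xi$ and real numbers $\tau,c>0$, one may consider the following problem.

\medskip
\textbf{Problem $E_{\tau,c}$:} Find infinitely many fractions $p/q$ such that
\[
-\frac{1}{cq^2}<\xi-\frac pq<\frac{\tau}{cq^2}.
\]

We set
\[
A(\xi)=\limsup_{\substack{q\to\infty\\ p/q>\xi}}\frac1{q(p-q\xi)},\qquad
B(\xi)=\limsup_{\substack{q\to\infty\\ p/q<\xi}}\frac1{q(q\xi-p)},\qquad
c_\tau(\xi)=\max\big(A(\xi),\tau B(\xi)\big).
\]
The problem is soluble if $c<c_\tau(\xi)$ and insoluble if $c>c_\tau(\xi)$. The best constant valid for all irrational numbers is therefore
\[
c(\tau)=\inf_{\xi\notin\QQ}c_\tau(\xi).
\]
We call $\xi$ \textsl{extremal} for $\tau$ if $c_\tau(\xi)=c(\tau)$. Two numbers are \textsl{equivalent} if they lie in the same orbit under $\mathrm{SL}_2(\ZZ)$.

Hurwitz's theorem gives $c(1)=\sqrt5$. In 1945, Segre \cite{Segre} proved that
\[
c(\tau)\geq\max\big(\sqrt{1+4\tau},\sqrt{\tau^2+4\tau}\big),
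\]
with equality when $\tau$ or $1/\tau$ is an integer (see also \cite{Niven}). Robinson \cite{Rob47} determined $c(\tau)$ near $\tau=1$. He then characterized in \cite{Rob48} the numbers $\xi$ for which $A(\xi)$ and $B(\xi)$ cannot both be lowered. In today's language, their expansions are governed by balanced sequences, which are either periodic or Sturmian. Tornheim \cite{Tornheim} studied the corresponding minima of indefinite binary quadratic forms, and found the second minimum when $\tau$ is an integer.

Robinson's description does not say, for a given $\tau$, whether the relevant sequence is periodic or Sturmian. Both cases occur. In the first case $c(\tau)$ is found after finitely many steps, while in the second it is only a limit. One would like to know whether a rational ratio always leads to a quadratic extremal number and to an isolated minimum. This is the counterpart, for Segre's problem, of the conjecture of Barnes and Swinnerton-Dyer \cite{BSD} that the inhomogeneous minimum of a rational indefinite binary form is rational and isolated. To our knowledge it had not been decided. Our main result gives a positive answer.

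\begin{Thm}\label{main}
Let $\tau$ be a positive rational number. There exist a quadratic irrational $\xi_\tau$ and a real number $\delta>0$ such that
\[
c_\tau(\xi_\tau)=c(\tau),\qquad c_\tau(\xi)\geq c(\tau)+\delta\quad\text{for each irrational $\xi$ not equivalent to $\xi_\tau$}.
\]
The number $c(\tau)^2$ is rational, and there is an algorithm which computes $c(\tau)^2$ and $\xi_\tau$ from $\tau$.
\end{Thm}

To describe the whole function $c$, we need the following construction. To a word $u$ on $\{0,1\}$ we attach the corresponding product $M(u)$ of the matrices
\[
M(0)=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad M(1)=\begin{pmatrix}1&1\\0&1\end{pmatrix}.
\]

\begin{Def}\label{deftree}
Starting from the pair of words $(0,1)$, we give each pair $(P,Q)$ a \textsl{lower child} $(P,QP)$ and an \textsl{upper child} $(PQ,Q)$. The \textsl{slope} of a word is its number of ones divided by its number of zeros. Labelled by the slopes of the words $PQ$, this tree is the Stern--Brocot tree. Thus each positive rational $r$ is the slope of exactly one word $W_r=PQ$. We set
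\[
t_r=\Tr\,M(W_r),\qquad A_r=\frac{\sqrt{t_r^2-4}}{m_r},\qquad B_r=\frac{\sqrt{t_r^2-4}}{n_r},
\]
where $m_r$ (resp. $n_r$) is the least lower left (resp. upper right) entry of $M(W)$ as $W$ runs over the cyclic permutations of $W_r$.
\end{Def}

In Section \ref{sectriples} we also define quadratic numbers $A_r^*>A_r$ and $B_r^*>B_r$, and we put
\[
I_r=\Big[\frac{A_r}{B_r^*},\frac{A_r^*}{B_r}\Big],\qquad \cE=(0,+\infty)\setminus\bigcup_r I_r .
\]
The elements of $\cE$ are called \textsl{exceptional}.

\begin{Thm}\label{structure}\
\begin{enumerate}
\item The intervals $I_r$ are pairwise disjoint, and $c(\tau)=\max(A_r,\tau B_r)$ for $\tau\in I_r$.
\item The set $\cE$ is uncountable and has Hausdorff dimension $0$. If $\tau\in\cE$, then $c(\tau)$ is transcendental and no quadratic irrational is extremal for $\tau$.
\item Every positive rational number lies in the interior of some $I_r$.
\end{enumerate}
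\end{Thm}

Assertion (a) should be regarded as a reformulation of Robinson's theorem, and we claim no novelty for it. We give a complete proof because the same tools locate the best approximations with the precision needed for (b) and (c). We expect that every exceptional ratio is transcendental, but our method only proves irrationality.

Let us outline the proof of (c). An exceptional $\tau$ determines an infinite branch $(r_i)_i$ of the tree. According to the direction taken at $r_i$, either $m_{r_i}/t_{r_i}$ or $n_{r_i}/(\tau t_{r_i})$ approximates $1/c(\tau)$, and we find the exact first order term of the error (Proposition \ref{asymp}). This rests on a convexity inequality for palindromes, proved in Section \ref{secconv}. If $\tau$ is rational, the two families of numerators have a common denominator, and the merged sequence must satisfy the same linear recurrence as the matrices of the palindromic prefixes of a Sturmian word. This recurrence comes from the work of Roy \cite{Roy}, Bugeaud and Laurent \cite{BL} and Po\"els \cite[Proposition 4.3]{Poels} on approximation to a number and its square. Solving it shows that $c(\tau)$ is rational, which contradicts the size of the error.

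\section{Notations}\label{secnot}

In this section we translate the problem into the language of bi-infinite words.

\begin{Nota}
All words are on $\{0,1\}$. We write $|u|$ for the length of $u$, $\widetilde u$ for its reversal, and $\overline u$ for the word obtained by exchanging the two letters. A \textsl{run} is a maximal block of equal letters. If $M(u)=\mat abcd$, then $M(\widetilde u)=\mat dbca$, and we set
\[
\norm u=a+b+c+d,\qquad u\cdot X=\frac{aX+b}{cX+d}.
\]
The norm of a word is at least the norm of any of its factors. For an infinite word $x=1^{a_0}0^{a_1}1^{a_2}\cdots$ which is not ultimately constant, $[x]$ denotes the continued fraction $[a_0;a_1,a_2,\dots]$.
\end{Nota}

We have $[ux]=u\cdot[x]$ and $[\overline x]=1/[x]$, and $x\mapsto[x]$ is strictly increasing for the lexicographic order. Since $d\geq1$, we have
\begin{equation}\label{lip}
0\leq u\cdot X-u\cdot X'=\frac{X-X'}{(cX+d)(cX'+d)}\leq X-X'\qquad(X\geq X'>0).
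\end{equation}

\begin{Lem}\label{norms}
Let $K\geq1$, and let $v$ be a finite word whose runs have length at most $K$.
\begin{enumerate}
\item For each word $u$ we have $\norm u\,\norm v/(K+2)\leq\norm{uv}\leq\norm u\,\norm v$.
\item We have $\big(1+\frac1{K+2}\big)^{|v|}\leq\norm v\leq 2^{|v|+1}$.
\item If the runs of $x$ and $x'$ have length at most $K$, then $|[vx]-[vx']|\ll_K\norm v^{-2}$.
\end{enumerate}
\end{Lem}

\begin{proof}
The quotient of the two row sums of $M(v)$ is $v\cdot1$, which lies in $[1/(K+1),K+1]$. Each row sum is therefore at least $\norm v/(K+2)$, which gives (a). Adding a letter on the left increases the norm by one of the row sums, which gives (b). Finally $[x]$ and $[x']$ lie in $[1/(K+1),K+1]$, and (c) follows from the equality in \eqref{lip}.
\end{proof}

\begin{Def}
Let $\cW$ be the set of bi-infinite words with bounded runs, considered up to shift. A \textsl{cut} of $w\in\cW$ is a position between two consecutive letters. It splits $w$ as $\widetilde y\,x$, where $x$ and $y$ are right infinite. At this cut we set
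\[
\alpha=[x]+[y],\qquad\beta=\frac1{[x]}+\frac1{[y]}.
\]
We denote by $A(w)$ and $B(w)$ the suprema of $\alpha$ and $\beta$ over all cuts, and we set $c_\tau(w)=\max(A(w),\tau B(w))$. A cut is \textsl{maximal} if $\alpha=A(w)$ there.
\end{Def}

Note that $B(w)=A(\overline w)$. Moving a cut to the right across a word $u$ applies the homography $M(u)^{-1}$ to both $[x]$ and $-[y]$. In particular, at the beginning of a period of $W^{\ZZ}$, these two numbers are the fixed points of $M(W)=\mat abcd$, so that
\[
\alpha=\frac{\sqrt{(a+d)^2-4}}{c},\qquad\beta=\frac{\sqrt{(a+d)^2-4}}{b}.
\]
Hence $A_r=A(W_r^{\ZZ})$ and $B_r=B(W_r^{\ZZ})$.

Since $A(\xi)$ and $B(\xi)$ are unchanged when an integer is added to $\xi$, it is enough to consider $\xi>0$. The next lemma is classical.

\begin{Lem}\label{dict}
Let $\xi=[s]$ be a positive irrational number. If the runs of $s$ are unbounded, then $c_\tau(\xi)=+\infty$. Otherwise $c_\tau(\xi)=\sup_w c_\tau(w)$, where $w$ runs over the bi-infinite words all of whose factors occur infinitely often in $s$.
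\end{Lem}

\begin{proof}
Write $s=ux$, where $u$ contains both letters, and $M(u)=\mat p{p'}q{q'}$. Then $p'/q'<\xi<p/q$ and
\[
\frac1{q(p-q\xi)}=[x]+\frac{q'}q,\qquad\frac1{q'(q'\xi-p')}=\frac1{[x]}+\frac q{q'},\qquad\frac{q'}q=\widetilde u\cdot\infty .
\]
As $|u|$ grows, the fractions $p/q$ decrease to $\xi$, and two consecutive distinct ones are Farey neighbours. A fraction strictly between two of them has a larger denominator than the second one and is farther from $\xi$. Thus only the fractions $p/q$ matter for $A(\xi)$, and likewise only the fractions $p'/q'$ matter for $B(\xi)$. The first assertion follows at once. The second follows by compactness.
\end{proof}

\section{Christoffel triples}\label{sectriples}

Here we collect the combinatorial properties of the tree of Definition \ref{deftree}, and we prove that $A_r$ and $B_r$ are monotone in $r$. Lemma \ref{pal} is a standard fact about central words (see \cite{Reut}).

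\begin{Def}
We attach a word $\pi$ to each pair $(P,Q)$ of the tree, and obtain a \textsl{triple} $T=(\pi,P,Q)$. At the root $\pi$ is empty, and the children of $T$ are
\[
T^-=(\pi P,P,QP),\qquad T^+=(\pi Q,PQ,Q).
\]
We write $T_r$ for the triple with $PQ=W_r$, and we call $P$ and $Q$ its \textsl{blocks}. We denote by $\cX(T)$ the set of words of $\cW$ which are concatenations of the blocks of $T$. Such a word is always considered together with a factorization into blocks. For $T_r=(\pi,P,Q)$ we set
\[
A_r^*=A(\cdots W_rW_r\,Q\,W_rW_r\cdots),\qquad B_r^*=B(\cdots W_rW_r\,P\,W_rW_r\cdots).
\]
\end{Def}

The map $(\pi,P,Q)\mapsto(\overline\pi,\overline Q,\overline P)$ sends $T_r$ to $T_{1/r}$. Each statement about $A$ therefore has a counterpart about $B$, which we use without further comment.

\begin{Lem}\label{pal}
Let $(\pi,P,Q)$ be a triple. Then $PQ=01\pi$ and $QP=10\pi$, and the words $\pi$, $\pi P$ and $\pi Q$ are palindromes.
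\end{Lem}

\begin{proof}
This holds at the root, and the two identities pass at once to the children. If $\pi$, $\pi P$ and $\pi Q$ are palindromes, then $\pi S=\widetilde S\pi$ for each block $S$, hence
\begin{equation}\label{commute}
\pi S_1\cdots S_n=\widetilde S_1\cdots\widetilde S_n\,\pi\qquad(S_1,\dots,S_n\in\{P,Q\}).
\end{equation}
It follows that $\pi PP$, $\pi PQP$, $\pi QPQ$ and $\pi QQ$ are palindromes, as required.
\end{proof}

Let $w=\cdots S_{-1}S_0S_1S_2\cdots\in\cX(T)$. Applying \eqref{commute} to $S_{-n},\dots,S_0$ and letting $n$ tend to infinity, we get
\begin{equation}\label{window}
w=\widetilde y\,\pi\,x,\qquad x=S_1S_2\cdots,\qquad y=S_0S_{-1}\cdots .
\end{equation}
We call this occurrence of $\pi$ the \textsl{window} of the junction $S_0S_1$. Counting its two ends, it contains $|\pi|+1=|P|+|Q|-1\geq\max(|P|,|Q|)$ cuts. Thus \emph{every cut of $w$ lies in a window}. At a given cut of the window, $\alpha$ is a strictly increasing function of $x$ and of $y$. Since $P$ begins with $0$ and $Q$ with $1$, infinite products of blocks are ordered lexicographically with $P<Q$.

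\begin{Nota}
For a triple $T=(\pi,P,Q)$ we write $r^-$ and $r^+$ for the slopes of $P$ and $Q$. If $|P|\geq2$, then $T$ is obtained from $T_{r^-}^+$ by taking lower children. So $P=W_{r^-}$ and $A^*_{r^-}=A(\cdots PPQPP\cdots)$. Similarly, if $|Q|\geq2$, then $Q$ is a cyclic permutation of $W_{r^+}$ and $B^*_{r^+}=B(\cdots QQPQQ\cdots)$.
\end{Nota}

\begin{Prop}\label{mono}
Let $T=(\pi,P,Q)$ be a triple and let $w\in\cX(T)$.
\begin{enumerate}
\item If $|Q|\geq2$, then $A(w)\leq A_{r^+}$.
\item If $|P|\geq2$ and the block $Q$ occurs in $w$, then $A(w)\geq A^*_{r^-}>A_{r^-}$.
\item For positive rationals $r<s$ we have $A_r<A_r^*<A_s$ and $B_s<B_s^*<B_r$. In particular $I_r$ lies strictly to the left of $I_s$.
\end{enumerate}
\end{Prop}

\begin{proof}
Assertion (a) holds because $x,y\leq Q^\infty$ in \eqref{window}.

For (b), the windows of $\cdots PPQPP\cdots$ have $y=P^\infty$ and $x=P^jQP^\infty$ with $j\geq0$, or the same with $x$ and $y$ exchanged. In $w$, a junction with $S_{j+1}=Q$ has $y\geq P^\infty$ and $x\geq P^jQP^\infty$. A junction with $S_{-j}=Q$ handles the other case. This gives $A(w)\geq A^*_{r^-}$. The strict inequality follows from $QP^\infty>P^\infty$.

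For (c), we first show $A_r^*\leq A_s$. If $T_s$ descends from $T_r$, we apply (b) to $T_r^+$ and $W_s^{\ZZ}$. If $T_r$ descends from $T_s$, we apply (a) to $T_s^-$ and the word defining $A_r^*$. In the remaining case, the last common ancestor has its slope between $r$ and $s$, and we combine the two previous cases. Inserting a rational between $r$ and $s$ makes the inequality strict.
\end{proof}

Far from the block $Q$, the values of $\alpha$ on $\cdots PPQPP\cdots$ approach values taken on $P^{\ZZ}$. Since $A^*_{r^-}>A_{r^-}$, this word has a maximal cut. In particular $A_r^*\in\QQ(\sqrt{t_r^2-4})$ for each $r$.

\section{A convexity inequality for palindromes}\label{secconv}

The aim of this section is to compare a cut of a palindrome with its mirror image. We deduce Robinson's description of the optimal words (Proposition \ref{robinson}) and the position of the maximal cuts (Proposition \ref{locate}).

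\begin{Lem}\label{convex}
Let $z=z_1z_2$ be a palindrome. For a word $\widetilde y\,z\,x$ with $[x]=X$ and $[y]=Y$, let $\alpha(X,Y)$ be the value at the cut $z_1|z_2$, and let $\alpha'(X,Y)$ be the value at the mirror cut $\widetilde z_2|\widetilde z_1$.
\begin{enumerate}
\item If $Z>0$ and $1/X+1/Y<2/Z$, then $\max\big(\alpha(X,Y),\alpha'(X,Y)\big)>\alpha(Z,Z)$.
\item If $X\geq Y$ and $|z_1|\leq|z_2|$, then $\alpha'(X,Y)\geq\alpha(X,Y)$.
\end{enumerate}
\end{Lem}

\begin{proof}
We have $\alpha(X,Y)=z_2\cdot X+\widetilde z_1\cdot Y$ and $\alpha'(X,Y)=\widetilde z_1\cdot X+z_2\cdot Y$. If $M(u)=\mat abcd$, the function $s\mapsto u\cdot(1/s)$ has derivative $-(c+ds)^{-2}$. So it is strictly decreasing and convex on $(0,+\infty)$, and the same holds for $H(s)=\alpha(1/s,1/s)$. Therefore
\[
\alpha(X,Y)+\alpha'(X,Y)=H(1/X)+H(1/Y)>2H(1/Z),
\]
which proves (a). In (b), the word $\widetilde z_1$ is a suffix of $z_2$, and \eqref{lip} gives $z_2\cdot X-z_2\cdot Y\leq\widetilde z_1\cdot X-\widetilde z_1\cdot Y$.
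\end{proof}

\begin{Def}
A triple is \textsl{regular} if both of its blocks have length at least $2$.
\end{Def}

A regular triple of slope $>1$ is equal to, or descends from,
\begin{equation}\label{base}
(1^k01^k,\ 01^k,\ 101^k)
\end{equation}
for some $k\geq1$. The other regular triples are obtained by exchanging the letters. In both cases the words of $\cX(T)$ have runs of length at most $k+1$. \emph{From now on, the constants implied by $\ll$ depend only on $k$.}

\begin{Lem}\label{key}
Let $(\pi,P,Q)$ be regular and let $x,y,z$ be infinite products of its blocks. If $x$ begins with $Q$ and $z$ begins with $P$, then
\[
\frac1{[x]}+\frac1{[y]}<\frac2{[z]}.
\]
\end{Lem}

\begin{proof}
Let $s$ be an infinite product of the words $01^k$ and $101^k$. Then $[s]\in(1/2,1)$ if $s$ begins with $0$, and $[s]\in(3/2,2)$ otherwise. In the first case $s=01^ks'$ and $1/[s]=1+1/(k+[s'])$, so
\[
1+\frac1{k+2}<\frac1{[s]}<1+\frac2{2k+1}\leq1+\frac2{k+2}.
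\]
If the slope of the triple is $>1$, we obtain $1/[x]+1/[y]<2+2/(k+2)<2/[z]$. If it is $<1$, we apply the first estimates to $\overline x,\overline y,\overline z$ and obtain $1/[x]+1/[y]<1+2<2/[z]$.
\end{proof}

\begin{Prop}\label{robinson}
Each $w\in\cW$ satisfies one of the following conditions.
\begin{enumerate}
\item There is a positive rational $r$ such that $A(w)>A_r$ and $B(w)>B_r$.
\item There is an infinite branch of the tree such that $w\in\cX(T)$ for each triple $T$ of the branch.
\end{enumerate}
\end{Prop}

\begin{proof}
Suppose that (a) fails. Let $m$ and $m'$ be the greatest lengths of a run of ones and of a run of zeros. By symmetry we may assume $m\geq m'$. Cutting at the beginning of such runs gives
\[
A(w)\geq m+\frac2{m'+1},\qquad B(w)\geq m'+\frac2{m+1}.
\]
For an integer $k\geq1$ we have $W_k=01^k$, $A_k=\sqrt{k^2+4k}$ and $B_k=\sqrt{1+4/k}$. If $m=m'=2$, then $A(w)$ and $B(w)$ are at least $8/3>A_1=B_1$. If $m\geq3$ and $m'\geq2$, then $A(w)\geq7/2>A_2$ and $B(w)>2>B_2$. Hence $m'=1$.

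Suppose that some run of ones has length at most $m-2$. Cutting at its end gives
\[
B(w)>1+\frac1{m-1}+\frac1{m+1}=\frac{m^2+2m-1}{m^2-1}>\frac{\sqrt{(m^2+2m-1)^2-4}}{m^2-1}=B_{m-1}.
\]
As $A(w)\geq m+1>A_{m-1}$, this is excluded. Thus $w\in\cX(T)$ for a triple $T$ of the form \eqref{base}, and also for all its ancestors.

Now let $T_r=(\pi,P,Q)$ be any regular triple with $w\in\cX(T_r)$. By \eqref{window} we have $W_r^{\ZZ}=\widetilde z\,(\pi Q)\,z$ with $z=(PQ)^\infty$. The palindrome $\pi Q$ contains at least $|PQ|$ consecutive cuts, so it contains a maximal cut of $W_r^{\ZZ}$. If two consecutive blocks of $w$ are equal to $Q$, then $w=\widetilde y\,(\pi Q)\,x$ with $x$ beginning with $Q$, and Lemmas \ref{key} and \ref{convex}(a) give $A(w)>A_r$. In the same way, two consecutive blocks $P$ give $B(w)>B_r$. So one of the patterns $QQ$ and $PP$ is absent. Accordingly $w\in\cX(T_r^-)$ or $w\in\cX(T_r^+)$, and (b) follows by induction.
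\end{proof}

\begin{Prop}\label{locate}
Let $(\pi,P,Q)$ be regular. Let $x=(P^jQ)^\infty$ with $j\geq1$, or $x=P^\infty$. Then the word $w=\widetilde x\,(\pi Q)\,x$ has a maximal cut $\pi Q=z_1|z_2$ with $|z_1|\geq|\pi|/2$ and $|z_2|\geq|\pi|/2$.
\end{Prop}

\begin{proof}
The word $w$ is $(QP^j)^{\ZZ}$ or $\cdots PPQPP\cdots$, so it has a maximal cut. Suppose that this cut lies in the window $\widetilde y'\pi x'$ of a junction $PP$, and put $Z=\max([x'],[y'])$. Its value is at most $\alpha(Z,Z)$. By Lemmas \ref{key} and \ref{convex}(a), some cut of the window $\widetilde x\,\pi\,(Qx)$ has a larger value, which is absurd. So the cut lies in the window of a junction $PQ$ or $QP$. These windows are the prefix $\pi$ and the suffix $\pi$ of an occurrence of $\pi Q$ as in the statement.

Among the maximal cuts $z_1|z_2$ of this occurrence, choose one nearest to its centre. Suppose that $\rho=|\pi|/2-|z_1|$ is positive. By Lemma \ref{convex}(b), applied to $\widetilde x\,\pi\,(Qx)$, the mirror cut in the prefix $\pi$ is also maximal. Its distance to the centre of $\pi Q$ is $\big|\rho-|Q|/2\big|<\rho+|Q|/2$, contrary to our choice. Hence $|z_1|\geq|\pi|/2$. The same holds for $z_2$, because $w$ is symmetric.
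\end{proof}

\begin{Prop}\label{estimates}
Let $T=(\pi,P,Q)$ be regular.
\begin{enumerate}
\item We have $0<A_{r^+}-A^*_{r^-}\ll\norm\pi^{-1}$ and $0<B_{r^-}-B^*_{r^+}\ll\norm\pi^{-1}$.
\item If $S=QP^j$ with $j\geq1$, then
\[
0<A(S^{\ZZ})-A^*_{r^-}\ll\frac{\norm Q}{\norm P\,\norm S^2}.
\]
\end{enumerate}
\end{Prop}

\begin{proof}
The differences are positive by Proposition \ref{mono}. Consider a cut $\pi Q=z_1|z_2$ with $|z_1|,|z_2|\geq|\pi|/2$. Each $z_i$ contains one half of the palindrome $\pi$, so $\norm{z_i}^2\geq\norm\pi$. At this cut, the value of the word $\widetilde{P^\infty}(\pi Q)P^\infty$ is at most $A^*_{r^-}$.

By periodicity, $Q^{\ZZ}=\widetilde{Q^\infty}(\pi Q)Q^\infty$ has a maximal cut of this kind. Lemma \ref{norms}(c) then gives (a).

The word $S^{\ZZ}$ has a maximal cut of this kind by Proposition \ref{locate}. Since $(P^jQ)^\infty$ and $P^\infty$ both begin with $P^j$, Lemma \ref{norms} gives
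\[
A(S^{\ZZ})-A^*_{r^-}\ll\norm{z_2P^j}^{-2}+\norm{\widetilde z_1P^j}^{-2}\ll\norm\pi^{-1}\norm{P^j}^{-2}.
\]
We conclude by using $\norm\pi\gg\norm{PQ}\gg\norm P\,\norm Q$ and $\norm S\leq\norm Q\,\norm{P^j}$.
\end{proof}

\section{The intervals $I_r$}\label{secint}

In this section we compute $c(\tau)$ on $I_r$, and we show that the endpoints of $I_r$ are irrational.

\begin{Prop}\label{formula}
If $\tau\in I_r$, then $c(\tau)=\max(A_r,\tau B_r)$, and $[W_r^\infty]$ is extremal. If $\tau$ is interior to $I_r$, there is $\delta>0$ such that each irrational $\xi$ with $c_\tau(\xi)<c(\tau)+\delta$ is equivalent to $[W_r^\infty]$.
\end{Prop}

\begin{proof}
Put $C=\max(A_r,\tau B_r)$ and $C^*=\min(A_r^*,\tau B_r^*)$. Then $C\leq C^*$, with strict inequality if $\tau$ is interior to $I_r$. By Proposition \ref{mono}(c), we have $\max(A_s,\tau B_s)\geq C$ for every positive rational $s$.

Let $w\in\cW$ be different from $W_r^{\ZZ}$. In case (a) of Proposition \ref{robinson} we get $c_\tau(w)>C$. In case (b) we claim that $c_\tau(w)\geq C^*$. If the branch passes through $T_r$, this follows from Proposition \ref{mono}(b) applied to $T_r^+$, or from its counterpart applied to $T_r^-$. Otherwise, let $T_s$ be the last ancestor of $T_r$ on the branch, and suppose for instance that $r<s$. Then $w\in\cX(T_s^+)$, so $A(w)\geq A_s>A_r^*$. This proves the claim, and Lemma \ref{dict} gives the first assertion.

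Let $\tau$ be interior to $I_r$. We have just seen that $W_r^{\ZZ}$ is the only word with $c_\tau(w)\leq C$. Call a word of length $|W_r|+1$ \textsl{foreign} if it is not a factor of $W_r^{\ZZ}$. Every other word of $\cW$ has a foreign factor. Suppose that $c_\tau(w_n)$ tends to $C$ along a sequence of such words. Their runs are uniformly bounded. Placing a foreign factor at the origin and passing to a limit, we obtain a word $w\neq W_r^{\ZZ}$ with $c_\tau(w)\leq C$, a contradiction. So there is $\delta>0$ such that $c_\tau(w)\geq C+\delta$ for all $w\neq W_r^{\ZZ}$.

If $c_\tau([s])<C+\delta$, Lemma \ref{dict} now shows that foreign factors occur only finitely often in $s$. Hence $s=uW_r^\infty$ for some word $u$, and $[s]$ is equivalent to $[W_r^\infty]$.
\end{proof}

\begin{Prop}\label{endpoints}
Both endpoints of $I_r$ are irrational.
\end{Prop}

\begin{proof}
By symmetry it suffices to treat $A_r^*/B_r$. Write $T_r^+=(\pi,P,Q)$, $t=t_r\geq3$ and $D=t^2-4$. Let $\widetilde y\,x$ be a maximal cut of $\cdots PPQPP\cdots$. Then $[x]$ and $-[y]$ are fixed points of matrices $M_1$ and $M_2$, which are obtained by conjugating $M(Q)M(P)M(Q)^{-1}$ and $M(P)$ by the same element of $\mathrm{SL}_2(\ZZ)$. By Lemma \ref{pal},
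\begin{equation}\label{three}
\Tr(M_1M_2^{-1})=\Tr\big(M(QP)M(PQ)^{-1}\big)=\Tr\big(M(10)M(01)^{-1}\big)=3.
\end{equation}

Suppose that $A_r^*/B_r$ is rational. Then $[x]+[y]\in\QQ\sqrt D$, so $[x]$ and $-[y]$ have the same trace over $\QQ$. In other words, the fixed points of $M_1$ and those of $M_2$ have the same midpoint. After conjugating by a translation, we have $M_i=\mat{t/2}{b_i}{c_i}{t/2}$ with real entries and $b_ic_i=D/4$. Therefore
\[
\Tr(M_1M_2^{-1})=\frac{t^2}2-(b_1c_2+b_2c_1),\qquad|b_1c_2+b_2c_1|\geq\frac D2 .
\]
This trace is at most $2$ or at least $t^2-2\geq7$, which contradicts \eqref{three}.
\end{proof}

\section{Exceptional ratios}\label{secexc}

We first attach a branch of the tree to each $\tau\in\cE$, and derive from it precise rational approximations to $1/c(\tau)$. We then prove that $\tau$ is irrational (Proposition \ref{irr}) and that $c(\tau)$ is transcendental (Proposition \ref{transc}).

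\subsection{The branch of an exceptional ratio}

For a regular triple $T$, let
\[
J_T=\Big(\frac{A^*_{r^-}}{B_{r^-}},\frac{A_{r^+}}{B^*_{r^+}}\Big)
\]
be the open interval between $I_{r^-}$ and $I_{r^+}$. Its length is $\ll\norm\pi^{-1}$ by Proposition \ref{estimates}(a).

\begin{Def}\label{descent}
The \textsl{descent} of a real number $\tau>0$ starts at the root. At $T_r$, it stops if $\tau\in I_r$, it moves \textsl{up} to $T_r^+$ if $\tau>\max I_r$, and it moves \textsl{down} to $T_r^-$ if $\tau<\min I_r$.
\end{Def}

\begin{Prop}\label{dimension}
The descent gives a bijection between $\cE$ and the set of branches with infinitely many moves in each direction. The set $\cE$ has Hausdorff dimension $0$.
\end{Prop}

\begin{proof}
The intervals $I_r$ are ordered like their indices, so the descent is infinite exactly when $\tau\in\cE$. Since $n\in I_n$ and $1/n\in I_{1/n}$ for each integer $n\geq1$, an infinite descent reaches regular triples. From then on $\tau\in J_T$ at each step. If the direction were ultimately constant, these open intervals would have a common endpoint and lengths tending to $0$. Their intersection would be empty, which is absurd.

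Conversely, along a branch with infinitely many moves in each direction, both endpoints of $J_T$ move inwards infinitely often. The intersection is then a single point, and its descent is the given branch.

For fixed $k$ and any $n$, the corresponding part of $\cE$ is covered by the intervals $J_T$ with $|\pi|\geq n$. There are at most $\ell+1$ triples with $|\pi|=\ell$, and the lengths of their intervals decay exponentially in $\ell$ by Lemma \ref{norms}(b). So this part has dimension $0$, and so does $\cE$.
\end{proof}

\begin{Nota}
For the rest of this section we fix $\tau\in\cE$. Its descent is $T_i=(\pi_i,P_i,Q_i)$, $i\geq0$, with slopes $r_i$ and traces $t_i=t_{r_i}$. \textsl{Move $i$} goes from $T_i$ to $T_{i+1}$. We only consider large indices, so that all triples involved are regular.
\end{Nota}

By Propositions \ref{mono} and \ref{estimates}(a), the nested intervals $[A^*_{r_i^-},A_{r_i^+}]$ shrink to a point $A$, which is interior to each of them. In the same way the intervals $[B^*_{r_i^+},B_{r_i^-}]$ shrink to a point $B$. Since $\tau\in J_{T_i}$, we have $A=\tau B$. The function $c$ is non-decreasing, and its values at the endpoints of $J_{T_i}$ are $A^*_{r_i^-}$ and $A_{r_i^+}$. Hence
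\begin{equation}\label{cA}
c(\tau)=A=\tau B .
\end{equation}
We set $a=1/A$ and
\[
\mu_i=\begin{cases}m_{r_i}&\text{if move $i$ is down},\\ n_{r_i}/\tau&\text{if move $i$ is up},\end{cases}
\qquad\qquad e_i=at_i-\mu_i .
\]

\begin{Prop}\label{asymp}
We have $\lim_{i\to\infty}t_ie_i=2a$. In particular $a$ is irrational.
\end{Prop}

\begin{proof}
Suppose that move $i$ is down, and let $h<i$ be the last move up. Then $T_{h+1}$ has the blocks $P=P_hQ_h$ and $Q=Q_h$, and $S=QP^{i-h}$ is a cyclic permutation of $W_{r_i}$. We have $\norm P\gg\norm{P_h}\,\norm Q$ and $t_i\leq\norm S$. So Proposition \ref{estimates}(b) gives
\begin{equation}\label{sharp}
0<A_{r_i}-A<A_{r_i}-A^*_{r_h}\ll\frac1{\norm{P_h}\,\norm S^2}\leq\frac1{\norm{P_h}\,t_i^2}.
\end{equation}
As $\mu_i=\sqrt{t_i^2-4}/A_{r_i}$, we obtain
\begin{equation}\label{error}
t_ie_i=at_i\Big(t_i-\sqrt{t_i^2-4}\Big)+t_i\sqrt{t_i^2-4}\,\Big(\frac1A-\frac1{A_{r_i}}\Big)=2a+O\big(t_i^{-2}+\norm{P_h}^{-1}\big).
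\end{equation}
The error term tends to $0$, because $h$ and $|P_h|$ tend to infinity with $i$.

If move $i$ is up, the symmetric argument shows that $t_i(t_i/B-n_{r_i})$ tends to $2/B$. Dividing by $\tau$ and using \eqref{cA}, we find the same limit $2a$.

Finally, along the moves down, $at_i-m_{r_i}$ is non-zero and tends to $0$. So $a$ is irrational.
\end{proof}

\subsection{Irrationality of $\tau$}

The matrix of a palindrome has equal diagonal entries. We identify $\RR^3$ with the space of such matrices by
\[
\by=(y_0,y_1,y_2)\longmapsto\begin{pmatrix}y_1&y_2\\y_0&y_1\end{pmatrix},
\]
and we put $\by_i=M(\pi_i)$. Since $W_{r_i}=01\pi_i$, we have
\begin{equation}\label{trace}
t_i=L(\by_i),\qquad\text{where }L(\by)=y_0+3y_1+y_2 .
\end{equation}

Let $U_i$ be the block which is kept at move $i$: it is $P_i$ for a move down and $Q_i$ for a move up. Let $\psi(i)<i$ be the last move in the same direction as move $i$. The other block of $T_i$ was created at move $\psi(i)$, so it is equal to $10\pi_{\psi(i)}$ or $01\pi_{\psi(i)}$. By Lemma \ref{pal},
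\[
\pi_i=\pi_{\psi(i)}U_i\qquad\text{and}\qquad\pi_{i+1}=\pi_iU_i .
\]
Put $u_i=\Tr\,M(U_i)$. The Cayley--Hamilton theorem gives the recurrence of \cite{BL} and \cite[Proposition 4.3]{Poels}:
\begin{equation}\label{rec}
\by_{i+1}=u_i\by_i-\by_{\psi(i)} .
\end{equation}

The words $\pi_i$ are prefixes of an infinite word with bounded runs. We denote its value by $\theta$, and we set
\[
\Theta=1+3\theta+\theta^2,\qquad G(\by)=2\theta y_1-\theta^2y_0-y_2 .
\]

\begin{Lem}\label{forms}
Let $F$ be a real linear form on $\RR^3$. If $t_iF(\by_i)$ tends to a real number $\lambda$, then $F=(\lambda/\Theta)\,G$.
\end{Lem}

\begin{proof}
Put $\theta_i=[U_iU_{i+1}\cdots]$, so that $\theta=\pi_i\cdot\theta_i$. The numbers $\theta_i$ are bounded. Write $\by_i=(y_0,y_1,y_2)$. As $y_1^2-y_0y_2=1$, we have
\[
y_1-\theta y_0=\frac1{y_0\theta_i+y_1},\qquad y_2-\theta y_1=\frac{-\theta_i}{y_0\theta_i+y_1}.
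\]
Thus $\by_i/y_0$ tends to $(1,\theta,\theta^2)$, and by \eqref{trace}
\begin{equation}\label{limits}
t_i(y_1-\theta y_0)=\frac{\Theta}{\theta_i+\theta}+o(1),\qquad t_i(y_2-\theta y_1)=\frac{-\Theta\,\theta_i}{\theta_i+\theta}+o(1).
\end{equation}
Since $G(\by)=\theta(y_1-\theta y_0)-(y_2-\theta y_1)$, it follows that $t_iG(\by_i)$ tends to $\Theta$. We may therefore assume $\lambda=0$, and we have to show that $F=0$.

Write $F(\by)=\lambda_0y_0+\lambda_1(y_1-\theta y_0)+\lambda_2(y_2-\theta y_1)$. By \eqref{limits} we have $\lambda_0=0$, and $\lambda_1-\lambda_2\theta_i$ tends to $0$. Now $\theta_i<1$ for a move down, while $\theta_i\geq1+1/(k+2)$ for a move up. Both cases occur infinitely often, so $\lambda_1=\lambda_2=0$.
\end{proof}

\begin{Prop}\label{irr}
The number $\tau$ is irrational.
\end{Prop}

\begin{proof}
Suppose that $\tau$ is rational, with numerator $N$. Then $N\mu_i\in\ZZ$ for each $i$. By \eqref{trace}, the sequence $(t_i)_i$ satisfies the recurrence \eqref{rec}, so that
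\[
\mu_{i+1}-u_i\mu_i+\mu_{\psi(i)}=-e_{i+1}+u_ie_i-e_{\psi(i)} .
\]
The right hand side tends to $0$. Indeed $e_i=O(1/t_i)$ by Proposition \ref{asymp}, the index $\psi(i)$ tends to infinity, and
\[
\frac{u_i}{t_i}\leq\frac{\norm{U_i}}{\norm{\pi_{\psi(i)}U_i}}\ll\frac1{\norm{\pi_{\psi(i)}}}.
\]
The left hand side belongs to $N^{-1}\ZZ$. Hence there is $i_0$ such that
\begin{equation}\label{recmu}
\mu_{i+1}=u_i\mu_i-\mu_{\psi(i)}\qquad(i\geq i_0).
\end{equation}

Let $g$ and $h$ be the last move down and the last move up before $i_0$. Then
\[
\by_g=\by_{i_0}M(P_{i_0})^{-1},\qquad\by_h=\by_{i_0}M(Q_{i_0})^{-1}.
\]
The matrices $M(P_{i_0})$ and $M(Q_{i_0})$ do not commute, by Lemma \ref{pal}. So $\by_g,\by_h,\by_{i_0}$ form a basis of $\QQ^3$. Let $\Lambda$ be the linear form with rational coefficients such that $\Lambda(\by_i)=\mu_i$ for $i=g,h,i_0$. For $i\geq i_0$, the index $\psi(i)$ is $g$, or $h$, or at least $i_0$. Thus \eqref{rec} and \eqref{recmu} give, by induction, $\Lambda(\by_i)=\mu_i$ for all $i\geq i_0$.

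Consequently $e_i=(aL-\Lambda)(\by_i)$. Proposition \ref{asymp} and Lemma \ref{forms} yield
\[
aL-\Lambda=\frac{2a}{\Theta}\,G .
\]
We evaluate this identity at $\by^*=(-2,3,-2)$. As $L(\by^*)=5$ and $G(\by^*)=2\Theta$, we find
\[
\Lambda(\by^*)=5a-4a=a .
\]
So $a$ is rational, which contradicts Proposition \ref{asymp}.
\end{proof}

\subsection{Transcendence of $c(\tau)$}

As in the proof that Sturmian continued fractions are transcendental \cite{ADQZ}, we rely on Schmidt's work. His Subspace Theorem \cite[Chapter VI]{Schmidt} reads as follows. Let $L_1,\dots,L_n$ be linearly independent linear forms in $n$ variables with algebraic coefficients, and let $\varepsilon>0$. Then the non-zero points $\mathbf x\in\ZZ^n$ with $|L_1(\mathbf x)\cdots L_n(\mathbf x)|\leq(\max_j|x_j|)^{-\varepsilon}$ lie in finitely many proper subspaces of $\QQ^n$.

\begin{Prop}\label{transc}
The number $c(\tau)$ is transcendental, and no quadratic irrational is extremal for $\tau$.
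\end{Prop}

\begin{proof}
Suppose that $A$ is algebraic. Consider a move up $h$ followed by $j\geq1$ moves down, and write $T_{h+1}=(\pi,P,Q)$, so that $|Q|<|P|$. By Proposition \ref{locate} we have
\[
A^*_{r_h}=z_2\cdot[P^\infty]+\widetilde z_1\cdot[P^\infty],\qquad|z_1z_2|\leq3|P| .
\]
This number has degree at most $2$ and logarithmic height $O(|P|)$. Liouville's inequality gives $A-A^*_{r_h}\geq e^{-C|P|}$, with $C$ independent of $h$ and $j$. On the other hand $A-A^*_{r_h}\ll\norm{QP^j}^{-2}$ by \eqref{sharp}. In view of Lemma \ref{norms}(b), the number $j$ is bounded.

It follows that $|Q_h|=O(|P_h|)$, and then that $|S|=O(|P_h|)$ in \eqref{sharp}. By \eqref{error}, there is $\varepsilon>0$ such that $t_ie_i=2a+O(t_i^{-\varepsilon})$ along the moves down. For these moves, put $t=t_i$, $m=m_{r_i}$ and $\mathbf x=(t^2,tm,m^2,1)$. The independent forms
\[
x_1,\qquad ax_1-x_2-2ax_4,\qquad a^2x_1-2ax_2+x_3,\qquad x_4
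\]
take at $\mathbf x$ the values $t^2$, $te_i-2a$, $e_i^2$ and $1$. Their product is $O(t^{-\varepsilon})$. So there are integers $c_1,\dots,c_4$, not all zero, such that
\begin{equation}\label{conic}
c_1t^2+c_2tm+c_3m^2+c_4=0
\end{equation}
for infinitely many of these $i$.

Put $f(X)=c_1+c_2X+c_3X^2$, which is not the zero polynomial. Substituting $m=at-e_i$ in \eqref{conic} and letting $i$ tend to infinity, we get $f(a)=0$ and then
\[
c_4=2af'(a)=-4c_1-2c_2a .
\]
Since $a$ is irrational, we have $c_2=0$, $c_4=-4c_1$ and $c_3\neq0$. Now \eqref{conic} reads $m^2=a^2(t^2-4)$, that is, $A_{r_i}=A$. This contradicts \eqref{sharp}. Thus $c(\tau)=A$ is transcendental.

Finally let $w\in\cW$ satisfy $c_\tau(w)=c(\tau)$. It cannot be in case (a) of Proposition \ref{robinson}, since $c_\tau([W_r^\infty])\geq c(\tau)$ for each $r$. If its branch left the descent of $\tau$ at some $T_r$, we would have $A(w)\geq A_r>A$ or $B(w)\geq B_r>B$. So $w\in\cX(T_i)$ for every $i$, and $A(w)=A$ by Proposition \ref{mono}. As $A$ is transcendental, $w$ is not periodic. By Lemma \ref{dict}, no quadratic irrational is extremal.
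\end{proof}

\section{Examples}\label{secex}

The table gives the data for four slopes. The last column is a point of $I_r$, at which $c(\tau)=A_r$.
\[
\begin{array}{c|c|c|c|c|c|c}
r&W_r&t_r&m_r&n_r&A_r&A_r/B_r\\\hline
1&01&3&1&1&\sqrt5&1\\
4/3&0110101&26&8&12&\sqrt{42}/2&3/2\\
3/2&01101&10&3&5&4\sqrt6/3&5/3\\
2&011&4&1&2&2\sqrt3&2
\end{array}
\]
For instance $c(3/2)=\sqrt{42}/2=3.240\ldots$, whereas Segre's bound is $2.872\ldots$

For $r=1$ we have $A_1^*=B_1^*=1+\sqrt5$, which is the constant of \cite{Rob47}, and
\[
I_1=\Big[\frac{\sqrt5}{1+\sqrt5},\frac{1+\sqrt5}{\sqrt5}\Big].
\]
For $r=2$ we have $A_2^*=1+2\sqrt3$ and $B_2^*=(3+5\sqrt3)/6$, so that
\[
c(\tau)=\sqrt3\,\max(2,\tau)\qquad\text{for}\quad\frac{12}{5+\sqrt3}\leq\tau\leq2+\frac1{\sqrt3}.
\]

\section{Proofs of Theorems \ref{main} and \ref{structure}}

\begin{proof}[Proof of Theorem \ref{structure}]
Assertion (a) follows from Propositions \ref{mono}(c) and \ref{formula}. Assertion (b) follows from Propositions \ref{dimension} and \ref{transc}. A positive rational number belongs to some $I_r$ by Proposition \ref{irr}, and it is not an endpoint by Proposition \ref{endpoints}. This proves (c).
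\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{structure}(c), the rational number $\tau$ is interior to some $I_r$. Proposition \ref{formula} gives the first assertion, with $\xi_\tau=[W_r^\infty]$. It also gives
\[
c(\tau)^2=(t_r^2-4)\max\Big(\frac1{m_r},\frac{\tau}{n_r}\Big)^2\in\QQ .
\]
The slope $r$ is found by the descent of Definition \ref{descent}, which stops because $\tau\notin\cE$. Each step is effective. Indeed, for any positive rational $s$, the triple $(T_s^+)^-$ is regular and its first block is $W_s$. Proposition \ref{locate} then expresses $A_s^*$ as the largest of finitely many explicit quadratic numbers, and the same holds for $B_s^*$.
\end{proof}

\end{document}
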